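\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\girth}{girth}

\begin{document}

\title[Eigenvalue fluctuations of random algebraic lifts]{Mesoscopic eigenvalue fluctuations of random $\SL_2(\F_p)$-lifts of regular and biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

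\begin{abstract}
We prove that random Schreier graphs of $\SL_2(\F_p)$ on the projective line, of large fixed degree, have Gaussian eigenvalue fluctuations with the GOE variance in shrinking spectral windows of width much larger than $1/\log p$. The same holds in almost every irreducible representation, and for biregular bipartite graphs of every bidegree obtained by lifting a base graph of large girth. The key step is a bound on the number of words in a free group that share an $\SL_2$-trace, which justifies the diagonal approximation for these graphs. As an application, we obtain the same fluctuations for a family of regular hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalue fluctuations of random graphs}
Let $\Phi_k(2\cos\theta)=2\cos k\theta$ and $f=\sum_k a_k\Phi_k$. For the Gaussian Orthogonal Ensemble (GOE), the centered linear statistic $\sum_if(\lambda_i)$ is asymptotically normal with variance
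\begin{equation}\label{eq:var}
2\sum_{k\ge1}ka_k^2 .
\end{equation}
One would like to know which sparse graphs obey this law, and how much randomness it takes.

\subsubsection{Uniform and permutation models}
For regular graphs, global fluctuations were found in \cite{DJPP,Joh}. Dumitriu and Zhu \cite{DZ} treated biregular bipartite graphs and regular hypergraphs. These papers express linear statistics through cyclically non-backtracking walks and prove that cycle counts are nearly independent Poisson variables. A normal limit appears when the degree grows. At fixed degree it appears in shrinking windows, see Lee \cite{Lee}. For the uniform regular graph, local statistics are now also known to be universal \cite{HMY,HHW,OAI}. For random hyperbolic surfaces, the GOE variance and the central limit theorem were obtained in \cite{Rud,RW1,Nau,Mao}. In all these models the number of independent random parameters tends to infinity with the size of the system.

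\subsubsection{Algebraic models}
Random matrix statistics are also expected when the whole system is determined by a bounded number of $2\times2$ matrices. Gamburd, Jakobson and Sarnak \cite{GJS} gave numerical evidence and partial results for generic elements of the group ring of $\mathrm{SU}(2)$. For $\SL_2(\F_p)$, see the experiments in \cite{LR,GLR,RS}. To our knowledge, neither the random matrix variance nor the corresponding central limit theorem has been established for random Schreier graphs of $\SL_2(\F_p)$ of fixed degree.

The obstacle is that different cycles need not be independent. Horowitz \cite{Hor} found arbitrarily large families of non-conjugate words with the same trace at every tuple of matrices in $\SL_2$; see also \cite{KLSS,Kap}. Such words contribute identical terms to a linear statistic. The variance \eqref{eq:var} requires that these coincidences be negligible in the count of \emph{pairs} of words, which is Berry's diagonal approximation \cite{Ber}. It is not enough to understand typical words, since a few exponentially large families could dominate that count.

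\subsection{Random $\SL_2(\F_p)$-lifts}
Fix a finite connected bipartite multigraph $B=(V_1,V_2,E)$ in which the vertices of $V_i$ have degree $d_i$, where $d_1\ge d_2\ge2$ and $d_1\ge3$. Put $q=\sqrt{(d_1-1)(d_2-1)}$. Throughout we assume that
\begin{equation}\label{eq:H}
\max\{d_1,\girth(B)\}\ge C_0,
\end{equation}
where $C_0$ is a large absolute constant. If $d_2=2$, then $B$ is the subdivision of a regular graph, which we assume is not bipartite. (Bipartite regular graphs are the case $d_1=d_2$.) Such a base exists for every pair $(d_1,d_2)$.

Let $p$ be an odd prime and let $(g_e)_{e\in E}$ be independent uniform elements of $\SL_2(\F_p)$. Their action on $\mathbb P^1(\F_p)$ defines a $(p+1)$-fold lift $G_p$ of $B$. It is a $(d_1,d_2)$-biregular bipartite graph determined by $O(\log p)$ random bits. More generally, for a unitary representation $\pi$, let $\mathbf X_\pi$ be the $V_1\times V_2$ block matrix whose $(u,v)$ block is the sum of $\pi(g_e)$ over the edges from $u$ to $v$, and let
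\[
H_\pi=\frac{\mathbf X_\pi\mathbf X_\pi^*-(d_1+d_2-2)I}{q}.
\]
The graph $G_p$ corresponds to the sum of the trivial representation, which gives the spectrum of $B$, and the Steinberg representation. If $B$ is a subdivided bouquet of $r$ loops, then $H_\pi$ has the law of $(2r-1)^{-1/2}\sum_{i\le r}(\pi(g_i)+\pi(g_i)^{-1})$ with independent uniform $g_i$. This is a block of the normalized adjacency matrix of a random Cayley graph.

\subsection{Main results}
The main result is Theorem \ref{thm:CLT}. It gives a central limit theorem with variance \eqref{eq:var} for $G_p$, and for $H_\pi$ in all but $O(\log^2p)$ of the $p+4$ irreducible representations. In particular (Corollary \ref{cor:GOE}), the smoothed number of eigenvalues in a window of width $1/L$ has Gaussian fluctuations with the GOE variance whenever $L\to\infty$ and $L=o(\log p)$. The same law is seen in a single typical graph when the position of the window is random. We do not reach the scale of the level spacing.

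The algebraic input is Theorem \ref{thm:diag}. In a free group of large rank $r$, it says that the number of ordered pairs of cyclically reduced words of length $k$ with the same $\SL_2$-trace is
\[
(1+o(1))\,2k\,(2r-1)^k,
\]
which is the number produced by rotation and inversion alone.

To prove it, we choose a one-parameter family of representations over a valued field and reconstruct a word from the roots of its trace. Studying traces through actions on trees goes back to Culler, Morgan and Shalen \cite{MS}. That the trace determines the counts of certain subwords is in the spirit of \cite{Hor,KLSS}. The induction on scales is inspired by proofs of Anderson localization, and the treatment of repetitions by Lempel--Ziv coding.

\subsection{Organization of the paper}
Section \ref{sec:tree} relates roots of traces to folds of a path in a tree. Section \ref{sec:mult} bounds trace multiplicities. Section \ref{sec:cycle} proves the diagonal approximation and the independence of cycles. Section \ref{sec:CLT} contains the central limit theorem, and Section \ref{sec:app} specializes it to Schreier graphs and hypergraphs.

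\section{Traces and trees}\label{sec:tree}

Orient the edges from $V_1$ to $V_2$. A non-backtracking walk is then a reduced word in the free group on $E$. For even $\ell$, let $W_\ell$ be the set of closed, cyclically non-backtracking walks $w=w_1\cdots w_\ell$ starting in $V_1$. We extend $w_j$ periodically to $j\in\mathbb Z$.

Let $\F$ be an algebraically closed field of characteristic different from $2$. Let $\Delta_w$ be the trace of $w$, a regular function on $\SL_2^E$ over $\F$, and put
\[
\mult(w)=\#\{w'\in W_\ell:\Delta_{w'}=\Delta_w\}.
\]
No constant below depends on $\F$. The integer $m$ is always a sufficiently large multiple of $4$.

\subsection{Changes of basis}

\begin{definition}[core]
A \emph{core} is a reduced word $\tau=a\beta b$, with letters $a,b$, such that $\beta b$ does not use the edge of $a$. It is \emph{two-sided} if $\beta$ does not use the edge of $b$. It has \emph{order $m$} if $2m\le|\tau|\le m^2$ and its suffix of length $m$ occurs only once in $\tau$. In that case its prefix of length $m$ is its \emph{head}.
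\end{definition}

Given $\tau$, replace the basis element $a$ by $a'=a\beta$. We speak of the \emph{old} and the \emph{new} basis. A \emph{turn} is a pair of consecutive letters of a reduced new word. The turns $(a',b)$ and $(b^{-1},a'^{-1})$ are \emph{illegal}.

When a reduced old word is rewritten, no letter $a'^{\pm1}$ cancels, and the blocks between these letters are multiplied at their ends by $\beta^{\pm1}$ or $1$. Hence, in the new Cayley tree, the prefixes of the old word lie within distance $|\tau|$ of the geodesic of the new word.

\begin{lemma}\label{lem:core}
Consider a letter $a$ of a reduced old word $v$ and the corresponding new letter $a'$.
\begin{enumerate}
\item If $\tau$ is two-sided, then $a'$ is followed by $b$ if and only if $\tau$ begins at this $a$.
\item If $\tau$ begins at this $a$ and the next $2|\tau|$ letters avoid its edge, then $a'$ is followed by $b$.
\item If $\tau$ has order $m$ and $a'$ is followed by $b$, then the head of $\tau$ begins at this $a$. For a given letter of $v$, this illegal turn occurs for at most $m^6$ cores of order $m$.
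\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the block of $v$ after this $a$. The new block is $\beta^{-1}y$ or $\beta^{-1}y\beta$. It begins with $b$ exactly when $y$, respectively the reduced form of $y\beta$, begins with $\beta b$. That reduced form is $y_1\beta_2$, where $y=y_1\beta_1^{-1}$ and $\beta=\beta_1\beta_2$. This gives (1) and (2).

In (3), either $\tau$ itself begins at $a$, or $\beta b=y_1y_2$ with $y_2$ a nonempty prefix of $\beta_2$. In the second case the suffix $y_2$ occurs twice in $\tau$, so $|y_2|<m$ and $ay_1$ contains the head. Also $|\beta_1|<|y_1|$, so each letter of $y_2$ copies an earlier letter of $\tau$. Thus $\tau$ is determined by $v$ and the numbers $|\tau|,|y_1|,|\beta_1|$.
\end{proof}

\subsection{A family of representations}\label{sec:rep}
Let $K=\F((t^{\mathbb R}))$ be the Hahn series field. It is algebraically closed and has a valuation with $\val t=1$. For a matrix $M$, let $\val M$ be the least valuation of an entry. The group $\mathrm{PGL}_2(K)$ acts on an $\mathbb R$-tree with a base point $o$ such that
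\[
d(o,Mo)=\val\det M-2\val M,
\]
see \cite{MS}. Write $\delta^x=\operatorname{diag}(1,t^x)$ and $\delta=\delta^1$.

For each core $\tau$, fix pairwise non-proportional vectors $v_s\in\F^2$ indexed by the new letters $s\ne a'^{-1}$, and set $v_{a'^{-1}}=v_b+zv_{a'}$. Let $P_s$ have columns $v_s,v_{s^{-1}}$. Its determinant is a nonzero constant. The formula
\[
\rho_z(s)=t^{-1/2}P_s\,\delta\,P_s^{-1}
\]
defines a representation into $\SL_2(K[z])$. Attach the matrix $P_s^{-1}P_{s'}$ to the turn $(s,s')$. Its $(1,1)$ entry is a nonzero constant times $\det(v_{s'},v_{s^{-1}})$. When $\val z>0$, this entry has valuation $\val z$ at an illegal turn and $0$ at any other turn.

Map the new Cayley tree equivariantly to the $\mathbb R$-tree, sending the edge $s$ to the unit segment $\{P_s\delta^xo:0\le x\le1\}$. The image of a reduced word backtracks by $\min\{1,\val z\}$ within the two edges of an illegal turn, and is locally geodesic elsewhere.

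Fix $w\in W_\ell$, and let $n$ be its cyclically reduced new length. Parametrize its axis in the new Cayley tree by $\mathbb R$, with turns at the integers, and let $\gamma_z$ be the image path. For $I=[x,y]$, let $M_I(z)$ be the ordered product of the turn matrices in $I$ and the factors $\delta^u$ for the edge pieces of length $u$. Then
\[
d(\gamma_z(x),\gamma_z(y))=|I|-2\val M_I(z),\qquad \Delta_w(\rho_z)=t^{-n/2}\tr M_{[x,x+n]}(z)\quad(x\notin\mathbb Z).
\]
Let $f_I\in K[z]$ be the $(1,1)$ entry of $M_I$. It depends only on the turns in $I$. By a \emph{root of $\Delta_w$} we mean a root of $z\mapsto\Delta_w(\rho_z)$. Roots are counted with multiplicity.

\subsection{Roots and cancellation}
A \emph{disc} of \emph{depth} $D$ is a set $X=\{z:\val(z-z_0)\ge D\}$. All our discs lie in $X_0=\{\val z\ge1/4\}$, and points are discs of depth $\infty$. For $f=\alpha\prod(z-\zeta)$ put
\begin{equation}\label{eq:gauss}
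\val_Xf=\min_{z\in X}\val f(z)=\val\alpha+\sum_\zeta\min\{D,\val(\zeta-z_0)\}.
\end{equation}
For finite $D$ this is a valuation of $K(z)$, so it also gives a tree and a path $\gamma_X$. The number of roots of $f$ in $X$ is the degree of its reduction, and is unchanged by adding a polynomial of larger $\val_X$.

The \emph{cancellation} in $I=[x,y]$ is
\[
c_X(I)=2\val_XM_I=|I|-d(\gamma_X(x),\gamma_X(y)).
\]
It is nonnegative and superadditive in $I$, and it can only increase when $X$ shrinks. Call $I$ a \emph{loop} if $c_X(I)=|I|>0$. A \emph{cut point} for $X$ is a non-integer outside the closure of the union of all loops. It is also a cut point for every larger disc in $X_0$. If $y$ is a cut point and $x\le y\le x'$, then $\gamma_X(y)$ lies on the geodesic from $\gamma_X(x)$ to $\gamma_X(x')$, since otherwise the median of the three points is visited both before and after time $y$. So $c_X$ is additive at cut points.

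Call an interval $I$ with non-integer endpoints \emph{tight} for $X$ if $f_I$ has strictly smaller $\val_X$ than the other entries of $M_I$.

\begin{lemma}\label{lem:tight}
Let $X$ have finite depth $D$.
\begin{enumerate}
\item An interval whose endpoints are cut points is tight. A union of consecutive tight intervals is tight, and their numbers of roots in $X$ add. If $I$ is tight and $|I|=n$, then $f_I$ and $\Delta_w$ have equally many roots in $X$.
\item Let $I$ be tight, let $f_I$ have $k$ roots in $X$, and let $X'\subset X$ have depth $D'$. If $k=0$, then $I$ is tight for $X'$ and $c_{X'}(I)=c_X(I)$. If $D'<\infty$, then
\[
c_{X'}(I)\le c_X(I)+2k(D'-D).
\]
If moreover $I$ is tight for $X'$ and $f_I$ has a root in $X'$, then $c_{X'}(I)\ge c_X(I)+2(D'-D)$.
\item Suppose $c_X[x-s,x+s]\le\theta s$ for all $s\ge S$, where $0<\theta\le1/100$. For $s\ge S$, every subinterval of $[x-s,x+s]$ of length $5\theta s$ contains a cut point.
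\end{enumerate}
\end{lemma}

\begin{proof}
(1) Shorten $I$ by a small $\varepsilon$ at both ends to get $I'$. By additivity, $M_I=\delta^\varepsilon M_{I'}\delta^\varepsilon$ has the same valuation as $M_{I'}$. Only the $(1,1)$ entry can attain it. In a product of tight matrices, the product of the $(1,1)$ entries has smaller valuation than every other term. This gives the remaining claims.

(2) Apply \eqref{eq:gauss} to $f_I$, and use $c_{X'}(I)\le2\val_{X'}f_I$, with equality when $I$ is tight for $X'$.

(3) A loop that meets $[x-s,x+s]$ stays in $[x-2s,x+2s]$, by the hypothesis. The union of the loops in the latter interval has finitely many components, since $c_X$ is piecewise linear in the endpoints. A finite family of intervals has a subfamily with the same union that splits into two disjoint families. Hence the union has measure at most $2c_X[x-2s,x+2s]\le4\theta s$.
\end{proof}

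If $X$ has cut points, part (1) gives an $n$-periodic, integer-valued measure $\mu_X$ on $\mathbb Z$ such that $\mu_X(I)$ is the number of roots of $f_I$ in $X$ whenever the endpoints of $I$ are cut points. Its mass per period is the number of roots of $\Delta_w$ in $X$. For $X_0$, all half-integers are cut points and $\mu_{X_0}$ counts illegal turns. With Lemma \ref{lem:core}(1), this proves the following.

\begin{cor}\label{cor:count}
For a two-sided core $\tau$, the number of occurrences of $\tau^{\pm1}$ in the cyclic word $w$ is determined by $\Delta_w$.
\end{cor}

\subsection{Predicting letters}
Let $\tau$ have order $m$. Put $o_j=\rho_z(w_1\cdots w_j)o$, and let $\sigma(j)$ be the parameter of the point of the axis nearest to $w_1\cdots w_j$. Old and new lengths differ by a factor of at most $m^2$. Therefore
\begin{equation}\label{eq:sigma}
\begin{gathered}
d(o_j,\gamma_z(\sigma(j)))\le m^2,\qquad|\sigma(j+1)-\sigma(j)|\le m^2,\\
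\sigma(j+k)-\sigma(j)\ge k/m^2-2m^2\qquad(k\ge m^5).
\end{gathered}
\end{equation}

\begin{definition}[guide]
A \emph{guide} is a triple $(\tau,z,j_0)$ with $\tau$ of order $m$ and $z\in X_0$. A position $j>j_0$ is \emph{guided} if the word $w_j\cdots w_{j-1+m^5}$ contains neither the head of $\tau$ nor its inverse, and the geodesics from $o_{j-1}$ to $o_{j-1+m^5}$ and to $o_{j_0}$ share a segment longer than $m^2$. A \emph{mark} is a word of length $m/2$ contained in the head or its inverse.
\end{definition}

\begin{lemma}\label{lem:guide}
If $j$ is guided and no mark begins at $j$, then $w_j$ is determined by the guide and $w_{j_0+1},\dots,w_{j-1}$.
\end{lemma}

\begin{proof}
Suppose that $v,v'$ are two possible continuations of length $m^5$ with different first letters. The reduced word $v^{-1}v'$ contains neither the head nor its inverse, since an occurrence would cross the middle and put a mark at the start of $v$ or $v'$. By Lemma \ref{lem:core}(3), the words $v,v',v^{-1}v'$ have no illegal turns. So the distances between $o,\rho_z(v)o,\rho_z(v')o$ are those in the new Cayley tree, where the geodesics from $1$ to $v$ and to $v'$ share length at most $m^2$. But both follow the geodesic to the same target for longer than $m^2$.
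\end{proof}

Call an edge of the axis \emph{descending} if $d(\gamma_z(\cdot),o_{j_0})$ drops by $1$ along it. By \eqref{eq:sigma}, the geodesic condition holds at $j$ if all edges within distance $m^8$ of $\sigma(j)$ are descending. Suppose that $\gamma_z(y')$ lies on the geodesic from $\gamma_z(y)$ to $o_{j_0}$, where $y<y'$. On $[y,y']$ the distance to $o_{j_0}$ then increases on a set of measure $c_z[y,y']/2$, and it has local maxima only at illegal turns. So the number of non-descending edges in $[y,y']$ is
\begin{equation}\label{eq:desc}
O\big(1+c_z[y,y']+\mu_{X_0}[y,y']\big).
\end{equation}
Each non-descending edge, and each occurrence of the head or its inverse, affects at most $m^{11}$ positions.

\section{Trace multiplicities}\label{sec:mult}

Put $\kappa=10^{-5}$. This section proves the following bound.

\begin{theorem}\label{thm:second}
For all even $\ell\ge\ell_0(B)$,
\[
\sum_{w\in W_\ell}\mult(w)^2\le q^\ell\exp(2\ell^{1-\kappa}).
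\]
\end{theorem}

We show that the information needed to recover $w$ from $\Delta_w$ is a small fraction of the amount by which $w$ can be compressed without knowing $\Delta_w$, up to an error $\ell^{1-\kappa}$.

Descriptions are measured in natural logarithms: a description scheme assigns costs with $\sum e^{-\text{cost}}\le1$. Given the previous letter, a letter can be sent \emph{directly} at cost $\log(d_1-1)$ or $\log(d_2-1)$, so an interval of $k$ letters costs $k\log q$ up to an error $\log q$. A subset of $[1,\ell]$ of size $k$ can be sent at cost $3k\log Q+\ell/Q^3$, for any fixed $Q>1$. A root of a known polynomial is specified by its rank in a fixed ordering of $K$. We use the following standard form of the Vitali covering lemma.

\begin{lemma}\label{lem:vitali}
Let $\mu$ be a measure on $\mathbb R$ and $Y$ a $\Lambda$-separated set, with a common period. Suppose each $y\in Y$ has a radius $s$ with $\mu[y-s,y+s]\ge M(1+6s/\Lambda)$. Then, per period, the size of $Y$ is at most $1/M$ times the mass of $\mu$.
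\end{lemma}

\begin{proof}
Over many periods, select disjoint intervals whose triples cover the points of $Y$. A triple of radius $3s$ contains at most $1+6s/\Lambda$ of them.
\end{proof}

\subsection{Induction on scales}
Let $Q,M_0$ be integers with
\begin{equation}\label{eq:par}
Q\ge\max\{m^{1000},\log q\},\quad2\le M_0\le Q^{1/3},\quad300M_0\log Q\le\frac m{1000},\quad Q^{100M_0}\le\ell^{1/10}.
\end{equation}
Put $R_0=Q$, and for $j\ge1$ put $M_j=Q^{3^{j-1}}$ and $R_j=M_j^{100M_{j-1}}$. The \emph{margins} are the first and the last $2\ell/Q$ positions of $[1,\ell]$. Write $u_i=w_{i-m+1}\cdots w_i$.

\begin{definition}[sites]
A \emph{site} is a position $i$ outside the margins, with a chosen core $\tau_i$ of order $m$, such that $w_i^{-1}w_{i-1}^{-1}\cdots$ begins with $\tau_i$ and the $2|\tau_i|$ letters before $w_i$ avoid its edge. A set $F$ of sites is \emph{separated} if distinct $i,i'\in F$ with $u_i=u_{i'}^{\pm1}$ are more than $R_1^3$ apart, and
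\begin{equation}\label{eq:sep}
\#\{j\in\mathbb Z:|j-i|\le s,\ u_j=u_i^{\pm1}\}\le M_0+s/R_1^2\qquad(i\in F,\ s\ge0).
\end{equation}
A guide with $0\le j_0<i$ \emph{explains} $[i,i+L]$ if $L\ge Q^{40}$ and at most $L/Q^4$ positions of this interval are not guided.
\end{definition}

At a site $i$ we always use the basis of $\tau_i$ and write $x=\sigma(i)$.

\begin{prop}\label{prop:scales}
Let $F$ be separated and $\ell$ large. For all but $\ell Q^{-1/3}$ sites $i\in F$ there are a disc $X$ and integers $j_0,L$ such that $(\tau_i,z,j_0)$ explains $[i,i+L]$ for every $z\in X$, and one of the following holds.
\begin{enumerate}
\item The site is \emph{stale}: one of these guides can be described from $w_1,\dots,w_{i-1}$ at cost $L/Q^4$.
\item The site is \emph{terminal}: $L\ge Q^{10}\log\ell$, and
\begin{equation}\label{eq:term}
c_X[x-s,x+s]\le2Q^{-9}s\qquad(s\ge\ell^{1/5}).
\end{equation}
There are cut points $x^-<x<x^+$ for $X$ with $Q\le|x^\pm-x|\le\ell^{1/10}$ and $\mu_X[x^-,x^+]\ge1$. When $w$ is read from right to left, every $z\in X$ also gives a guide explaining $[i-L,i]$.
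\end{enumerate}
\end{prop}

\begin{proof}
Let $J\ge1$ be minimal with $M_J^{10}\ge\log\ell$. Then $R_J\le\ell^{1/10}$, by \eqref{eq:par} if $J=1$ and by minimality otherwise. We construct sets $F=F_0\supset\dots\supset F_{J-1}$ and, for $i\in F_{j-1}$, a disc $X_j\subset X_{j-1}$ of depth $D_j$. The \emph{label} of $i$ at level $j$ is $(\tau_i,X_0,\dots,X_j)$. The sets will satisfy:
\begin{itemize}
\item[(a)] members of $F_j$ with the same label at level $j$ are more than $R_{j+1}^2$ apart;
\item[(b)] $\mu_{X_j}[x-s,x+s]\le2M_j+s/R_{j+1}$ for $i\in F_j$ and all $s\ge0$.
\end{itemize}
With $S_0=10^3M_0$ and $S_j=10^3M_{j-1}D_j$, every disc we construct will satisfy $S_j\le R_j$ and
\begin{itemize}
\item[(c)] $\mu_{X_j}[x-R_j,x+R_j]\ge1$;
\item[(d)] $c_{X_j}[x-s,x+s]\le S_j/200+Q^{-9}s$ for $s\ge S_j$.
\end{itemize}
For $j=0$ these follow from separation, Lemma \ref{lem:core} and \eqref{eq:sigma}. By Lemma \ref{lem:tight}(3), property (d) provides all the cut points used below.

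\smallskip
\emph{Step 1: the next disc.} Let $i\in F_j$ and $G=M_{j+1}^{10}$. Consider the numbers $N=R_{j+1}^{1/2}G^k$ with $0\le k\le3M_j$. They satisfy $N\ge R_j$ and $GN\le R_{j+1}^{9/10}$. By (b), for one of them $\mu_{X_j}$ vanishes on $\{N<|y-x|\le GN\}$. Choose cut points $x_0<x_1<x<x_2<x_3$ for $X_j$, with $x_1,x_2$ at distance in $(N,2N]$ from $x$ and $x_0,x_3$ at distance in $[GN/2,GN]$. By (c), $f_{[x_0,x_3]}$ has a root in $X_j$. Let $X_{j+1}$ be the disc about this root of depth
\[
D=D_{j+1}=NM_{j+1}^5 .
\]
For $s\ge S_{j+1}$, enclose $[x-s,x+s]$ in an interval $I\subset[x-2s,x+2s]$ whose endpoints are cut points for $X_j$, hence for all earlier discs. We have $c_{X_0}(I)=\mu_{X_0}(I)/2$. Lemma \ref{lem:tight}(2) and (b) give
\[
c_{X_{j+1}}(I)\le2\sum_{l\le j}D_{l+1}\Big(2M_l+\frac{2s}{R_{l+1}}\Big)\le5M_jD+Q^{-9}s .
\]
This is (d).

Choose cut points $x^-<x<x^+$ for $X_{j+1}$ at distance in $[GN/8,GN/4]$ from $x$. The intervals $[x_0,x^-]$ and $[x^+,x_3]$ are tight and have no roots in $X_j$, so the same holds for $X_{j+1}$. By Lemma \ref{lem:tight}(1), $f_{[x^-,x^+]}$ has a root in $X_{j+1}$. This is (c).

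\smallskip
\emph{Step 2: the fold.} Let $z\in X_{j+1}$. By Lemma \ref{lem:tight}(2),
\[
c_z[x^-,x^+]\ge c_{X_j}[x^-,x^+]+2(D-D_j).
\]
Within $[x^-,x_1]$ and within $[x_2,x^+]$, distances between cut points for $X_j$ are the same for $z$ as for $X_j$. Since $x_2-x_1\le4N$, the geodesics from $\gamma_z(x_2)$ to $\gamma_z(x^-)$ and to $\gamma_z(x^+)$ share length at least $D-D_j-4N\ge0.9D$.

Take a cut point $y\in[x+D/4,x+D/2]$ for $X_j$, and take $j_0$ with $|\sigma(j_0)-x^-|\le m^2$. Then $\gamma_z(y)$ lies on the geodesic from $\gamma_z(x_2)$ to $\gamma_z(x^+)$, within $D/2$ of its start. So it also lies on the geodesic to $o_{j_0}$. By \eqref{eq:desc}, (b) and (d), the interval $[x-N,y]$ has $O(D/Q^5)$ non-descending edges. Together with \eqref{eq:sep}, this shows that $(\tau_i,z,j_0)$ explains $[i,i+L]$, where
\[
L=\lfloor D/m^3\rfloor\ge M_{j+1}^{54}.
\]
The argument is symmetric in left and right. For $j+1=J$ it shows that all members of $F_{J-1}$ are terminal.

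\smallskip
\emph{Step 3: stale sites.} Let $1\le j<J$. Remove $i$ from $F_{j-1}$ if some $i'\in F_{j-1}$ with $0<i-i'\le R_{j+1}^2$ has the same label at level $j$. By (a) at level $j-1$, we have $i-i'>R_j^2$. The polynomial used to construct $X_j$ at $i'$ depends only on letters within $m^6R_j$ of $i'$, and these all precede $i$. So $\tau_i$, a point of $X_j$ and $j_0$ can be specified by a bounded number of integers of size at most $R_{j+1}^2$. The cost is $O(M_j\log M_j)\le L/Q^4$. Thus the removed sites are stale, and the others satisfy (a).

\smallskip
\emph{Step 4: lost sites.} Obtain $F_j$ by discarding the remaining sites that violate (b). For a fixed label, their parameters $x$ are $R_{j+1}^{3/2}$-separated. By Lemma \ref{lem:vitali}, their number is at most $1/M_j$ times the number of roots of $\Delta_w$ in $X_j$.

For a fixed core and a fixed sequence of depths, different labels have disjoint discs $X_j$. There are at most $\prod_{l<j}(3M_l+1)\le4^jM_j^{1/2}$ sequences of depths. By Lemma \ref{lem:core}(3), the number of roots in $X_0$, summed over all cores of order $m$, is at most $2m^6\ell$. Altogether we discard at most
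\[
\sum_{j\ge1}2m^6\ell\,4^jM_j^{-1/2}\le\ell Q^{-1/3}
\]
sites.
\end{proof}

\subsection{Describing a word}
The next two lemmas supply some of the letters during a description of $w$ from left to right. Their costs add when they are used together.

\begin{lemma}\label{lem:code}
Let $U\subset[1,\ell]$ be the part covered by a family of explained intervals $[i,i+L]$ with $L\le\ell$. Suppose each guide can be described at cost $L/Q^4$ from the information available before position $i$. Then the letters in $U$ can be supplied at cost
\[
\frac\ell Q+\frac{10\log Q}{m}\,T\le\frac\ell Q+\frac T{1000}.
\]
Here $T\le|U|+\ell/Q$ is the total length of some disjoint marks, each beginning in an interval of the family and belonging to its guide. Sending $U$ directly would cost at least $|U|\log q-\ell/Q$.
\end{lemma}

\begin{proof}
Pass to a subfamily with the same union that covers no point three times. It has $O(\ell/Q^{40})$ members. Send the intervals and the guides, and assign each position to one interval containing it. Send the $O(\ell/Q^4)$ unguided positions and their letters. All this costs $O(\ell/Q^3)$. When a mark begins at the next unknown position, send this position and the mark, at cost at most $5\log Q$, and advance by $m/2$. Lemma \ref{lem:guide} determines all other letters.
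\end{proof}

Call $j$ \emph{repeated} if $u_j=u_{j'}^{\pm1}$ for some $j-R_1^3\le j'<j$.

\begin{lemma}\label{lem:rep}
The repeated positions outside the margins are covered by disjoint intervals of length $m$, of total length $T_0$, whose letters can be supplied at cost $T_0/500+\ell/Q$. At most $2(T_0+4\ell/Q)/M_0$ non-repeated positions violate \eqref{eq:sep}.
\end{lemma}

\begin{proof}
Choose intervals $(j-m,j]$ with $j$ repeated greedily from the right, and send a pointer to the earlier copy for each. An overlapping copy can be read letter by letter, and a subword cannot overlap its inverse. The cost follows from \eqref{eq:par}.

The non-repeated occurrences of a given $u^{\pm1}$ are $R_1^3$-separated. If one violates \eqref{eq:sep} at radius $s$, then at least $M_0/2+s/(2R_1^2)$ repeated occurrences lie within that radius. Apply Lemma \ref{lem:vitali} and sum over $u$.
\end{proof}

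A \emph{random walk} will mean the non-backtracking random walk on $B$. It produces each $w\in W_\ell$ with probability comparable to $q^{-\ell}$. Put $s_0=2$ if $d_1\ge C_0$, and $s_0=2\lfloor(\girth(B)-1)/4\rfloor$ otherwise.

\begin{lemma}\label{lem:avoid}
Start a random walk in $V_1$, with any incoming edge. With probability at least $e^{-m/10^8}$, its first $2m$ letters form a core of order $m$ and its first edge is avoided for the next $4m$ steps.
\end{lemma}

\begin{proof}
If $d_1\ge C_0$, two steps from $V_1$ use a given edge with probability at most $2/(d_1-1)$. Otherwise, all walks of length $s_0$ from a given vertex that use a given edge have the same first step, so their probability is at most $1/2$. For large $C_0$, the avoidance probability is therefore at least $\frac12e^{-m/10^9}$ in both cases. The suffix of length $m$ of the first $2m$ letters occurs twice in them with probability at most $mq^{-m}$.
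\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
Fix a nonempty set $S=\{w:\mathcal M\le\mult(w)<2\mathcal M\}$, and put
\[
\eta=\max\{\ell^{-\kappa},\ \log q-\ell^{-1}\log|S|\}.
\]
We show that half of the words in $S$ can be described from $\Delta_w$ at cost $\eta\ell/3$. Since $S$ is a union of trace classes, this gives $\mathcal M\le2e^{\eta\ell/3}$. Hence $|S|\mathcal M^2=O_B(q^\ell e^{\ell^{1-\kappa}})$, and summing over dyadic $\mathcal M$ proves the theorem.

A scheme that does not use $\Delta_w$ \emph{saves} $\ell\log q$ minus its cost. For any such scheme,
\begin{equation}\label{eq:save}
\text{all but a fraction $1/\ell$ of the words in $S$ save at most $\eta\ell+\log\ell$.}
\end{equation}
We use \eqref{eq:save} for a bounded number of schemes and discard the exceptional words. In these schemes the margins are sent first, and letters not otherwise supplied are sent directly. Note that $\log q>1/3$. Let $\eta_0=1/(C_1+\log q)$, with $C_1$ a large absolute constant chosen before $C_0$. In both cases below \eqref{eq:par} holds for large $\ell$, and Lemma \ref{lem:rep} with \eqref{eq:save} gives $T_0\le4\eta\ell$.

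\medskip
\noindent\emph{Case 1: $\eta\ge\eta_0$.} Take $m=4\lceil\eta_0^{-10}\rceil$, $Q=m^{1000}$ and $M_0=\lceil\sqrt m\rceil$. Since $q\le d_1$, assumption \eqref{eq:H} implies that $d_1\ge m^{200}$ or $\girth(B)>2m^2$.

Call a position a \emph{return} if its edge was used in the preceding $2m^2$ steps. Let $k$ be the number of returns outside the margins. If $\girth(B)>2m^2$, then $k=0$. Otherwise two steps of a random walk contain a return with conditional probability at most $4m^2/(d_1-1)$. For $k_0\ge\ell/m$, the probability of at least $k_0$ returns is then at most
\[
\big(4em^3/(d_1-1)\big)^{k_0/2}\le m^{-90k_0}.
\]
So we may assume $k\le\max\{\ell/m,\eta\ell/(80\log m)\}$. Sending the returns, each with a pointer to the earlier edge, costs
\[
\log\binom\ell k+k\log(4m^2)+O(\log\ell)\le\frac{\eta\ell}{20}+O\Big(\frac{\ell\log m}m\Big).
\]

Let $i$ be a position outside the margins that is not a return. Suppose the last $m^2$ letters up to $i$ use at least $2m$ different edges. Read backwards from $i$ until the $2m$-th edge first appears. This gives a two-sided core of order $m$, so $i$ is a site. At most $2m$ non-returns in any interval of length $m^2$ fail this test, since they use distinct edges and all lie in the window of the last one. So there are $O(\ell/m)$ failures.

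Let $F$ consist of the non-repeated sites satisfying \eqref{eq:sep}, and apply Proposition \ref{prop:scales}. The disc of a terminal site contains a root of $\Delta_w$. Given $\Delta_w$, its guide costs $O(m^2\log\ell)\le L/Q^4$. Lemma \ref{lem:code} thus supplies the letters at all stale and terminal sites at cost $O(\ell\log m/m)$. Lemma \ref{lem:rep} supplies the repeated positions. Only $O(\ell/\sqrt m)$ letters remain. The total cost is at most
\[
\frac{\eta\ell}{20}+\frac{4\eta\ell}{500}+O\Big(\frac{\ell(\log q+\log m)}{\sqrt m}\Big)\le\frac{\eta\ell}3 .
\]

\medskip
\noindent\emph{Case 2: $\eta<\eta_0$.} Take $Q=\lceil\eta^{-10}\rceil$, $m=4\lceil\frac1410^6\log Q\rceil$ and $M_0=2$. Divide $[1,\ell]$ into blocks of length $h=2\lceil\eta^{-1/2}\rceil$, with one shorter block left over.

Read a random walk from right to left. By Lemma \ref{lem:avoid}, a block outside the margins contains no site with conditional probability at most $1/Q$. The exponential of the number of such blocks has expectation at most $e^{2\ell/Q}$. So we may assume that there are at most $2\eta\ell$ of them. Choose one site in each block that has one. Discard the $O(\eta\ell)$ chosen sites that are repeated or violate \eqref{eq:sep}, and apply Proposition \ref{prop:scales} to the rest.

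The intervals of stale sites can be supplied without $\Delta_w$. By Lemma \ref{lem:code} and \eqref{eq:save}, their union has size at most $4\eta\ell$. So there are at most $4\eta\ell$ stale sites.

Call a terminal site \emph{isolated} if $\mu_X[x^+,x^-+n]=0$. Consider a terminal site that is not isolated. By \eqref{eq:term}, there is a cut point $x^*$ within $10Q^{-9}n$ of $\sigma(0)$. One of the polynomials $f_{[x^*,x^-]}$ and $f_{[x^+,x^*+n]}$ has a root in $X$. In the first case that root can be described from the margins and the letters before $i$ at cost $O(m^2\log\ell)$. As for stale sites, this happens at most $4\eta\ell$ times. The second case is the same with $w$ read from right to left.

Thus the blocks without an isolated site have total length $O(h\eta\ell)\le\ell/m^7$.

\smallskip
We next show that isolated sites explain very long intervals. Let $i$ be isolated and let $z\in X$ be a root of $\Delta_w$. Then $\rho_z(w)^2=-I$, so $\gamma_z(y+n)=\gamma_z(y-n)$ for all $y$. The intervals $[x^+-n,x^-]$ and $[x^+,x^-+n]$ have no roots in $X$. Within each of them, distances between cut points are the same for $z$ as for $X$. Consider the two geodesics joining the images of their endpoints. Their near ends $\gamma_z(x^\pm)$ are within $2\ell^{1/10}$ of each other, and so are their far ends. Hence the geodesics coincide except within $2\ell^{1/10}$ of the ends.

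Given $k\in[\ell/Q,\ell]$, put $s=k/(10m^2)\le n/10$. Choose cut points $y^-\in[x-3s,x-2s]$ and $y^+\in[x+s/2,x+s]$, and choose $j_0$ with $|\sigma(j_0)-y^-|\le m^2$. Then $i-j_0\le k/2$. By \eqref{eq:term}, $\gamma_z(y^-)$ lies on both geodesics, at distance at least $1.8s$ from $\gamma_z(x^+)$. So $\gamma_z(y^+)$ lies on the geodesic from $\gamma_z(x^+)$ to $o_{j_0}$. By \eqref{eq:desc} and \eqref{eq:sep}, the guide $(\tau_i,z,j_0)$ explains $[i,i+\lfloor k/m^6\rfloor]$ in any rotation of $w$ with at least $k/2$ letters before this site.

Rotate $w$ so that, for every $k$, blocks without an isolated site occupy at most $k/m^7$ of the first $k$ positions. This is achieved by starting at a maximum of the centered partial sums of their indicator. Send the rotation and the first $\lceil\ell/Q\rceil$ letters. For each $k\ge\ell/Q$ there is an isolated site in $(k-k/(2m^6),k]$, and its interval reaches $k+k/(3m^6)$. So $O(m^6\log Q)$ such intervals cover the rest of the word. Given $\Delta_w$, Lemma \ref{lem:code} describes $w$ at cost
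\[
O(\ell Q^{-1}\log q)+T/1000 .
\]
Finally, the marks counted by $T$ can also be supplied without $\Delta_w$. We send the rotation and the $O(m^6\log Q)$ intervals and heads, at cost at most $\ell/Q$, and then the marks as before. By \eqref{eq:save}, $T\le4\eta\ell$. The cost above is therefore less than $\eta\ell/3$. \qed

\section{Cycle counts}\label{sec:cycle}

\subsection{Generic walks}
Fix letters $a,b,c,e$ on four distinct edges outside a spanning tree of $B$. Let $B'$ be $B$ without these edges. Occurrences of a subword are counted in the cyclic word, together with occurrences of its inverse.

\begin{definition}[good and generic walks]
Put $M=M(\ell)=\lceil10\log_q\ell\rceil$. A \emph{signature} is a walk
\[
a\,y_1\,e\,y_2\,b\,y_3\,e\,y_4\,c,
\]
where the $y_i$ are reduced walks in $B'$ of length at least $M$. Its \emph{pieces} are the two-sided cores $ay_1e$, $ey_2b$, $by_3e$ and $ey_4c$. A walk $w\in W_\ell$ is \emph{good} if it contains a signature each of whose pieces occurs once. It is \emph{generic} if, in addition, no subword of length $M$ occurs twice.
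\end{definition}

\begin{lemma}\label{lem:good}
For large $\ell$, at most $q^\ell\exp(-\ell^{1-\kappa/2})$ walks in $W_\ell$ are not good, and at most $q^\ell\ell^{-2}$ are not generic.
\end{lemma}

\begin{proof}
We first count walks in $B'$. Each vertex of $V_1$ starts the same number $N\ge q^{s_0}$ of reduced walks of length $s_0$ in $B$. By \eqref{eq:H}, a fraction at most $4s_0/|E|\le1/4$ of all these walks leave $B'$. Successively delete vertices of $V_1$ that start fewer than $3N/8$ such walks in $B'$ ending at undeleted vertices. Each deletion removes fewer than $3N/4$ walks, counting reversals, so some vertices remain. At most $N/3$ walks begin with a given edge. By concatenation, $B'$ has at least $(q^{s_0}/24)^k$ reduced walks of length $ks_0$. Adding paths in the spanning tree and reducing gives walks with prescribed endpoints. This changes lengths by $O_B(1)$ and is $O_B(1)$-to-one.

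The random walk is irreducible on directed edges, because $B$ is connected, has minimum degree at least $2$ and is not a cycle. So, from any state, the next $5M$ steps contain a signature with probability at least a constant times $24^{-4M/s_0}$. Since $q^{s_0}$ is large by \eqref{eq:H}, this exceeds $\ell^{-\kappa/10}$. Put $k=\ell^{1-\kappa/5}$. By Chernoff's bound, there are at least $k$ disjoint signatures except with probability $e^{-k}$.

If such a walk is not good, then at least $k$ positions end a subword of length $M$ that occurs twice. At least $k/2-M$ positions then end a copy, or an inverted copy, of an earlier subword of $w_1\cdots w_\ell$. We may choose $k'=\lfloor k/(3M)\rfloor$ disjoint ones. This has probability at most $(2\ell^2q^{1-M})^{k'}\le e^{-k'}$, which proves the first bound. After a rotation, the same union bound with a single copy gives the second.
\end{proof}

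\begin{lemma}\label{lem:private}
Let $w$ be good. There is a representation $\rho_z$ into $\SL_2(K[z])$ and a simple root $z_*$ of $\Delta_w(\rho_z)-2$ with the following property. Suppose $w'$ is cyclically reduced, contains each piece of the signature of $w$ at most once, and has $\Delta_{w'}(\rho_{z_*})=\pm2$. Then $w'$ is trivial or conjugate to $w^{\pm1}$.
\end{lemma}

\begin{proof}
Put $\beta=y_1ey_2$ and $\beta'=y_3ey_4$, and replace $a,c$ by $a'=a\beta$ and $c'=\beta'c$. Letters on the edges $a,b,c$ do not cancel in the rewriting. The turns $(a',b)$ and $(b,c')$ correspond exactly to occurrences of $a\beta b$ and $b\beta'c$.

Define $\rho_z$ as in Section \ref{sec:rep}, except that $v_{c'}=v_{b^{-1}}+t^\varepsilon v_{c'^{-1}}$ with $\varepsilon=1/10$. Paths now also backtrack by $\varepsilon$ at $(b,c')$ and its inverse. Half-integers are still cut points for $X_0$. For a period $I$ of $w$, the polynomial $f_I$ has one root in $X_0$, and $\val_{X_0}f_I=1/4+\varepsilon<n/2$. So $\tr M_I-2t^{n/2}$ has exactly one root $z_*$ in $X_0$. Let the free group act through $\rho_{z_*}$.

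Let $w'\ne1$ be as in the statement. It fixes a point of the tree, so it has an illegal turn, and it has only one. After rotation and inversion, both new words have the form $b\cdots a'$. Let their lengths be $n,n'$, and put
\[
\Lambda=d(o,wo),\qquad\Lambda'=d(o,w'o),\qquad H=\tfrac12\min\{\Lambda,\Lambda'\}\ge1.
\]
If $g=\pm(I+N)$ with $N$ nilpotent, then $d(o,g^2o)=d(o,go)$. Hence $[o,wo]$ and $[o,w^{-1}o]$ share length exactly $\Lambda/2$, and likewise for $w'$. Let $r^\pm$ be the length shared by $[o,w^{\pm1}o]$ and $[o,w'^{\pm1}o]$. It follows that
\begin{equation}\label{eq:r}
\min\{r^+,H\}=\min\{r^-,H\}.
\end{equation}
Let $k^+$ and $k^-$ be the lengths of the common prefix and the common suffix of the two new words, and let $n_0=\min\{n,n'\}$. If $k^+=1$, then $r^+=1-\varepsilon$ and $r^-\ge1$, contrary to \eqref{eq:r}. So both words begin with $bc'$, their paths backtrack nowhere else, and $H=n_0/2-\varepsilon$.

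Two edges leaving a vertex have overlapping images only if their letters are $\{a'^{-1},b\}$ or $\{b^{-1},c'\}$. We claim that the two words do not diverge at such a pair, and that their inverses do not either when $k^-\le n_0-2$. Suppose a common prefix $y$ is followed by $a'^{-1}$ and by $b$. The old words then begin with the reduced forms of $y\beta^{-1}a^{-1}$ and $yb$. If $y$ ends with $ey_2$ in the old basis, the second contains $ey_2b$ at this place. Otherwise the first contains $(ay_1e)^{-1}$ there. In the same way, the pair $\{b^{-1},c'\}$ produces $(by_3e)^{-1}$ or $ey_4c$. In each case the position or the orientation differs from that of the signature, so a piece occurs twice. This proves the claim.

Therefore $r^+=k^+-2\varepsilon$. Also $r^-=k^-$ if $k^-\le n_0-2$, and $r^-\ge n_0-1-\varepsilon>H$ otherwise. The sets $\mathbb Z-2\varepsilon$, $\mathbb Z$ and $\frac12\mathbb Z-\varepsilon$ are disjoint, so \eqref{eq:r} forces $r^+,r^->H$. If $\Lambda\ne\Lambda'$, the two geodesics of the shorter word would then share more than $H$, which is false. So $n=n'$ and $k^\pm\ge n/2$, and the two words are equal.
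\end{proof}

\subsection{The diagonal approximation}

\begin{theorem}\label{thm:diag}
Every good $w\in W_\ell$ has $\mult(w)=\ell$. The sum of $\mult(w)$ over the other walks is $O_B(q^\ell e^{-\sqrt\ell})$. In particular,
\[
\#\{(w,w')\in W_\ell^2:\Delta_w=\Delta_{w'}\}=\ell\,|W_\ell|+O_B\big(q^\ell e^{-\sqrt\ell}\big).
\]
\end{theorem}

\begin{proof}
Let $w$ be good and $\Delta_{w'}=\Delta_w$. By Corollary \ref{cor:count}, $w'$ contains each piece once. By Lemma \ref{lem:private}, it is a rotation of $w^{\pm1}$. There are $\ell$ such rotations starting in $V_1$, and they are distinct because a piece occurs once. By Cauchy--Schwarz, Theorem \ref{thm:second} and Lemma \ref{lem:good}, the other walks contribute at most $q^\ell\exp(\ell^{1-\kappa}-\frac12\ell^{1-\kappa/2})$.
\end{proof}

Call a family of walks \emph{independent} if no nonempty product of their discriminants $\Delta_w^2-4$ is a square in the function field of $\SL_2^E$ over $\F$. Since $\SL_2^E$ is normal, a square root of such a product would be a regular function.

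\begin{lemma}\label{lem:ind}
\begin{enumerate}
\item Any finite family of generic walks, distinct up to rotation and inversion, is independent.
\item Two walks $w,w'\in W_\ell$ with $\Delta_w\ne\Delta_{w'}$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ be a longest walk in a subfamily. Each other member contains each piece of $w$ at most once. By Lemma \ref{lem:private}, the product of the discriminants, restricted to $\rho_z$, has a simple root.

(2) Filter the coordinate ring of $\SL_2^E$ by degree. The associated graded ring is the coordinate ring of the variety of tuples of singular matrices, which is a domain. So degree is additive. Moreover $\deg\Delta_w=\ell$, since its top form is nonzero at rank one matrices whose images and kernels are all distinct. Write $\Delta=\Delta_w$ and $\Delta'=\Delta_{w'}$. An identity $(\Delta-S)(\Delta+S)=4$ is impossible, so neither discriminant is a square.

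Suppose $(\Delta^2-4)(\Delta'^2-4)=S^2$. The functions $(\Delta\Delta'\pm S)/2$ have a sum of degree $2\ell$, and their product $\Delta^2+\Delta'^2-4$ has degree at most $2\ell$. So one of them is a constant $\alpha$, and
\[
\alpha(\Delta\Delta'-\alpha)=\Delta^2+\Delta'^2-4 .
\]
Evaluating at the trivial representation gives $\alpha=2$. Hence $(\Delta-\Delta')^2=0$.
\end{proof}

\subsection{Independence of cycles}
From now on $\F=\overline{\F}_p$. Let $T$ be the split or the non-split one-dimensional torus over $\F_p$. Each character $\psi$ of $T(\F_p)$ of order greater than $2$ gives an irreducible principal or discrete series representation. At a non-central element $g$ its character is
\begin{equation}\label{eq:char}
\pm\sum_{\omega\in T(\F_p):\ \omega+\omega^{-1}=\tr g}\psi(\omega),
\end{equation}
with the plus sign in the split case. The Steinberg character at such $g$ is
\begin{equation}\label{eq:st}
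\#\{\omega\in\F_p^\times:\omega+\omega^{-1}=\tr g\}-1 .
\end{equation}
See \cite{Bon}.

\begin{definition}[admissible representation]
We call $\pi$ \emph{admissible} if it is the Steinberg representation, or if it comes from a character $\psi$ of order at least $\max\{3,\log p\}$.
\end{definition}

All but $O(\log^2p)$ irreducible representations are admissible. For admissible $\pi$, let $\xi_w$ be the value of \eqref{eq:char} or \eqref{eq:st} at the random element $w(g)$. It is real and $|\xi_w|\le2$. In the Steinberg case, if $w(g)$ is not central, $1+\xi_w$ is the number of closed lifts of $w$ to $G_p$.

We use the following consequence of Deligne's theorem \cite{Del} and Katz's bound on Betti numbers \cite[Theorem 12]{Kat}. Let $V$ be a smooth, geometrically irreducible affine variety over $\F_p$, and $u:V\to T$ a morphism. Suppose both are given by a bounded number of polynomials of degree at most $d$ in a bounded number of variables. Let $\psi$ have order $N$, and suppose $u$ is not an $N$-th power in $\overline{\F}_p(V)$. Then
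\begin{equation}\label{eq:deligne}
|V(\F_p)|=p^{\dim V}+O\big(d^{O(1)}p^{\dim V-1/2}\big),\qquad\sum_{v\in V(\F_p)}\psi(u(v))=O\big(d^{O(1)}p^{\dim V-1/2}\big).
\end{equation}
The first estimate needs no hypothesis on $u$ or $\psi$.

\begin{prop}\label{prop:mom}
Let $\pi$ be admissible and $L=o(\log p)$. Uniformly over independent families of walks of length at most $2L$, each mixed moment of fixed order of the $\xi_w$ agrees, up to $p^{-1/2+o(1)}$, with that of independent copies of a bounded variable $\xi$ of mean $0$ and variance $1$.
\end{prop}

\begin{proof}
Let $w^1,\dots,w^k$ be the walks in the moment. By the Schwartz--Zippel lemma, each discriminant vanishes at $g$ with probability $O(L/p)$. Let $V$ be the variety of $(g,\omega_1,\dots,\omega_k)\in\SL_2^E\times T^k$ with $\omega_i+\omega_i^{-1}=\Delta_{w^i}(g)\ne\pm2$. It is smooth. By independence it is geometrically irreducible, and its function field is Galois of degree $2^k$ over that of $\SL_2^E$. The group is generated by the inversions of the single $\omega_i$.

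In the Steinberg case, \eqref{eq:deligne} gives $\E\prod(1+\xi_{w^i})=1+O(p^{-1/2+o(1)})$ for every subfamily. The claim follows with $\xi$ a uniform sign.

In the other cases, suppose that $\prod\omega_i^{n_i}$ is an $N$-th power, with bounded exponents and $N\ge\log p$. Dividing by a Galois conjugate shows that $\omega_i^{2n_i}$ is an $N$-th power. The valuation $-\deg$ extends to the function field of $V$ with values in $2^{-k}\mathbb Z$, and takes the value $\pm|w^i|$ at $\omega_i$. So $n_i=0$ or $N\le2^{k+2}|n_i|L$, and the latter fails for large $p$.

When the discriminant is nonzero,
\[
\xi_w^{\,j}=(\pm1)^j\sum_{\omega+\omega^{-1}=\Delta_w(g)}\psi(\omega)\big(\psi(\omega)+\psi(\omega)^{-1}\big)^{j-1}.
\]
Expand the moment in this way. By \eqref{eq:deligne}, only the terms with all exponents zero survive. The moment therefore factorizes, with factor $0$ for odd $j$ and $\frac12\binom j{j/2}$ for even $j\ge2$. These are the moments of a variable that is $0$ with probability $1/2$, and otherwise twice the cosine of a uniform angle.
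\end{proof}

\section{Eigenvalue fluctuations}\label{sec:CLT}

\subsection{Non-backtracking walks and Chebyshev polynomials}
Let $\nu$ be the spectral measure of the operator $H$ on the $(d_1,d_2)$-biregular tree at a vertex over $V_1$. Taking logarithms in the twisted Ihara--Bass formula \cite{Bas} gives, for $k\ge1$,
\begin{equation}\label{eq:trace}
\tr\Phi_k(H_\pi)-|V_1|\dim\pi\int\Phi_k\,d\nu=q^{-k}\sum_{w\in W_{2k}}\tr\pi(w(g)).
\end{equation}
Here
\[
-q^k|V_1|\int\Phi_k\,d\nu=|E|-|V_1|-|V_2|+(|V_2|-|V_1|)(1-d_2)^k .
\]
Our matrix differs from the one in \cite{DZ} by the shift $(d_2-2)/q$, which \eqref{eq:trace} requires.

For trivial $\pi$, the eigenvalue $q+1/q$ is simple. All eigenvalues are at least $-(d_1+d_2-2)/q\ge-(q+1/q)$, and the last value is attained only in the excluded case of a subdivided bipartite graph. So \eqref{eq:trace} gives
\begin{equation}\label{eq:W}
|W_{2k}|=(1+o(1))q^{2k}\qquad(k\to\infty).
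\end{equation}

\subsection{Gaussian fluctuations with fixed degrees}

\begin{theorem}\label{thm:CLT}
Let $B$ satisfy \eqref{eq:H}, and let $\pi=\pi_p$ be admissible. Let $f=\sum_{k\le L}a_k\Phi_k$ be a real polynomial depending on $p$. Suppose that, as $p\to\infty$,
\[
L=o(\log p),\qquad a_k\to0\ \text{ for each fixed }k\ge1,\qquad2\sum_{k\ge1}ka_k^2\to\sigma^2<\infty.
\]
Then
\[
Y_f=\tr f(H_\pi)-|V_1|\dim\pi\int f\,d\nu
\]
converges in distribution to $N(0,\sigma^2)$. In particular, this holds for the eigenvalues of $G_p$ that are not inherited from $B$.
\end{theorem}

\begin{proof}
There are $p^{o(1)}$ walks of length at most $2L$. With probability $1-p^{-1+o(1)}$, none of them has $w(g)$ central. By \eqref{eq:trace}, we may replace $Y_f$ by
\[
\sum_{k=1}^La_kq^{-k}\sum_{w\in W_{2k}}\xi_w=Y'+Y'',
\]
where $Y'$ collects the generic walks and $Y''$ the others.

Let $Z_k$ be the sum of $q^{-k}\xi_w$ over the non-generic $w\in W_{2k}$. By Lemma \ref{lem:ind}(2) and Proposition \ref{prop:mom}, pairs with different traces contribute at most $p^{-1/2+o(1)}$ to $\E Z_k^2$. By Lemma \ref{lem:good} and Theorem \ref{thm:diag}, the other pairs contribute at most
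\[
4q^{-2k}\sum_{w\in W_{2k}\text{ not generic}}\mult(w)=O_B(1/k).
\]
Hence $\|Y''\|_2\le O_B(1)\sum_k|a_k|k^{-1/2}+o(1)$. Each term of this sum tends to $0$, and by Cauchy--Schwarz the terms with $k>k_0$ add up to $O(k_0^{-1/2})$. So $Y''\to0$ in $L^2$.

Choose one generic walk from each class under rotation and inversion. Then $Y'=\sum_wb_w\xi_w$, where $b_w=2ka_kq^{-k}$ for $|w|=2k$. We have $\max|b_w|\to0$ and $\sum|b_w|\le p^{o(1)}$. By \eqref{eq:W} and Lemma \ref{lem:good}, there are $(1+o(1))q^{2k}/(2k)$ classes of length $2k$, so $\sum b_w^2\to\sigma^2$. By Lemma \ref{lem:ind}(1) and Proposition \ref{prop:mom}, every fixed moment of $Y'$ differs by $o(1)$ from that of the same weighted sum of independent copies of $\xi$. The moments of that sum converge to those of $N(0,\sigma^2)$.
\end{proof}

Let $\varphi$ be a real function whose Fourier transform $\widehat\varphi(y)=\int\varphi(x)e^{-ixy}dx$ is smooth and compactly supported. For $\theta\in(0,\pi)$, define the polynomial $f_{\theta,L}$ by
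\[
f_{\theta,L}(2\cos x)=\sum_{j\in\mathbb Z}\sum_\pm\varphi\big(L(\pm x-\theta+2\pi j)\big).
\]
It is a smooth window of width of order $1/L$ around $2\cos\theta$. The GOE variance of such a statistic is the Dyson--Mehta expression \cite{DM}
\[
\Sigma^2_{\rm GOE}(\varphi)=\frac1{2\pi^2}\int_{\mathbb R}|y|\,|\widehat\varphi(y)|^2\,dy .
\]
Part (2) below is modeled on the energy average of Rudnick and Wigman \cite{RW2}.

\begin{cor}\label{cor:GOE}
Let $L\to\infty$ with $L=o(\log p)$, and write $Y(\theta)=Y_{f_{\theta,L}}$ for an admissible representation.
\begin{enumerate}
\item For distinct $\theta_1,\dots,\theta_j\in(0,\pi)$, the variables $Y(\theta_i)$ converge jointly to independent $N(0,\Sigma^2_{\rm GOE}(\varphi))$ variables.
\item Fix the matrices $(g_e)$ and let $\theta$ be uniform in $(0,\pi)$. The law of $Y(\theta)$ converges weakly to $N(0,\Sigma^2_{\rm GOE}(\varphi))$, in probability over $(g_e)$.
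\end{enumerate}
\end{cor}

\begin{proof}
Poisson summation gives $a_k(\theta)=(\pi L)^{-1}\operatorname{Re}\big(\widehat\varphi(k/L)e^{-ik\theta}\big)$ for $k\ge1$. By summation by parts, the oscillating terms of $2\sum ka_k(\theta)a_k(\theta')$ tend to $0$. So this sum tends to $\Sigma^2_{\rm GOE}(\varphi)$ if $\theta=\theta'$, and to $0$ otherwise. Theorem \ref{thm:CLT}, applied to linear combinations, gives (1).

Let $h$ be bounded and continuous. By (1) and dominated convergence, $\frac1\pi\int_0^\pi h(Y(\theta))\,d\theta$ has mean tending to the Gaussian mean of $h$ and variance tending to $0$. This gives (2).
\end{proof}

\section{Schreier graphs and regular hypergraphs}\label{sec:app}

\subsection{Schreier graphs}

\begin{cor}
There is an absolute constant $r_0$ such that the following holds for every fixed $r\ge r_0$. Let $A$ be the adjacency matrix of the Schreier graph on $\mathbb P^1(\F_p)$ of $r$ independent uniform elements of $\SL_2(\F_p)$. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $A/\sqrt{2r-1}$ on functions of mean zero, and let $\nu$ be the Kesten--McKay law on $[-2,2]$. If $L\to\infty$, $L=o(\log p)$ and $\theta\in(0,\pi)$, then
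\[
\sum_{i=1}^pf_{\theta,L}(\lambda_i)-p\int f_{\theta,L}\,d\nu\longrightarrow N\big(0,\Sigma^2_{\rm GOE}(\varphi)\big)
\]
in distribution.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:GOE} to the subdivided bouquet, for which $(d_1,d_2)=(2r,2)$, and the Steinberg representation.
\end{proof}

\begin{remark}
Some hypothesis on the base is necessary. In two generators, a word and its reversal have the same trace, so Theorem \ref{thm:diag} fails for $r=2$. Our proof does not cover $3\le r<r_0$.
\end{remark}

\subsection{Regular hypergraphs}
Let $d_1\ge d_2\ge3$ be arbitrary, and choose $B$ with $\girth(B)\ge C_0$. Then $G_p$ has no cycles of length $2$ or $4$. It is therefore the incidence graph of a simple $d_1$-regular, $d_2$-uniform hypergraph. Let $A$ be the adjacency matrix of this hypergraph, as in \cite{DZ}.

\begin{cor}
Theorem \ref{thm:CLT} and Corollary \ref{cor:GOE} hold for the eigenvalues of $(A-(d_2-2)I)/q$ that are not inherited from the base hypergraph.
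\end{cor}

\begin{proof}
If $\mathbf X$ is the incidence matrix, then $A=\mathbf X\mathbf X^\top-d_1I$. So these are the eigenvalues of $H_\pi$ for the Steinberg representation.
\end{proof}

\end{document}
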